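\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\title{The Topology of Long Closed Hinge Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the configurations of a body-and-hinge chain in $R^3$ whose last body is held in a prescribed pose. They form the inverse kinematics solution set of a serial robot, or the conformation space of a ring molecule. For a non-degenerate chain with $n$ hinges and a target within a distance proportional to $n$, we show that this space has the homotopy type of $(S^1)^n\times\Omega S^3$ up to a degree proportional to $n$. In particular, every sufficiently long backbone with prescribed bond lengths and bond angles closes into a ring, and any two closures can be deformed into one another. When only the end-point of a polygonal chain is prescribed, the corresponding statement holds, with explicit constants, up to a bounded distance from the maximum reach.
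\end{abstract}

\section*{Introduction}

A body-and-hinge chain in $R^3$ is a sequence of rigid bodies $B_0,\dots,B_n$ in which $B_{j-1}$ and $B_j$ turn freely about a common line $A_j$. Joint limits and self-collisions are ignored. With $B_0$ fixed, the configurations form the torus $T_n=(S^1)^n$.

Borcea and Streinu \cite{BS2} treated the squared distance between a point of $B_0$ and a point of $B_n$ as a Morse-Bott function on $T_n$. They characterized its global maximum, computed its Hessian, and expressed the Euler number of its zero fiber as an alternating count of critical points. The extremal part of that work led to algorithms for polygonal chains \cite{BS3,BS4}. Here we take up the other part, the topology of the fibers. We do so for the full closure condition, where the whole last body is put in a prescribed pose $g$. The resulting space $X_g\subset T_n$ is the set of inverse kinematic solutions in robotics \cite{Bu}, and of ring or loop closures in chemistry \cite{GS}. One wants to know whether it is empty, whether it is connected, and what its topology is.

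These questions have good answers for planar linkages and for chains with ball joints \cite{KM,MT,FS}. For hinges in space, the descriptions known to us concern small or special rings, such as equilateral equiangular hexagons \cite{O}, cyclo-octane \cite{MTCW}, and rings close to a regular planar polygon \cite{GK}. It was asserted in \cite{Bu} that a regular fiber $X_g$ has at most 16 components. We shall see that it can have exponentially many.

Our main result says that, for long chains and targets that are not too far away, the answer is universal in a linear range of degrees. The hypothesis is that the short pieces of the chain belong to a compact family $\mathcal F$ of {\em non-degenerate} pieces (Definition \ref{type}). This covers all polygonal chains whose edge lengths and angles stay away from degenerate values, and also chains of generic bodies. Let $d(g)$ be the distance between the two ends of the chain required by the pose $g$, and let $\Omega S^3$ be the loop space of the 3-sphere. A map is {\em $k$-connected} if it is bijective on $\pi_j$ for $j<k$ and onto for $j=k$.

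{\bf Long Chain Theorem:}\ {\em There is a constant $C=C(\mathcal F)$ with the following property. For every chain of type $\mathcal F$ with $n$ hinges, every pose $g$ and every integer $k\geq 0$ such that
$$n\geq C\,(1+k+d(g)),$$
there is a $k$-connected map $X_g\rightarrow T_n\times\Omega S^3$.}

The pose need not be generic, so $X_g$ may be singular. For $k=0$, the theorem says that the chain reaches every point of a ball of radius $n/C-1$ in every orientation. For $k=1$, it says that any two solutions are joined by a self-motion. Larger $k$ give the fundamental group and the integral homology (Corollary \ref{rings}).

The constant $C$ comes from a compactness argument and is not explicit. For the end-point map of a polygonal chain we obtain explicit constants, and a range proportional to the distance from the maximum reach (Theorem \ref{endpoint}).

Deducing connectivity from a lower bound on Morse indices is the method of Bott's proof of the Lefschetz theorem \cite{Bo}. Our conclusion is a finite-dimensional counterpart of the h-principles for curves of constant curvature \cite{Gh} and for horizontal paths \cite{BL}. The work lies in the index bound (Proposition \ref{buckling}): {\em a long chain in equilibrium under any load buckles, unless the load stretches it out}. The second variation we use is the intrinsic Hessian of control theory, and Lemma \ref{coupling} is akin to the Goh condition of that subject \cite{AS}.

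The last section shows that the hypotheses cannot be dropped.

\section{Equilibria of a loaded chain}

\subsection{Non-degenerate chains}

We write the infinitesimal rigid motion $y\mapsto v+\omega\times y$ as $(\omega,v)$, with bracket
$$[(\omega,v),(\omega',v')]=(\omega\times\omega',\ \omega\times v'+v\times\omega').$$
The line through $P$ with unit direction $b$ is identified with the rotation $(b,P\times b)$. The {\em rank} of a set of lines is the dimension of its span. The set of all lines of a plane has rank three, and its span contains the translations normal to the plane.

We mark a point $P_j$ on each hinge $A_j=(b_j,P_j\times b_j)$. The distances $|P_{j+1}-P_j|$ do not depend on the configuration, and we choose the unit of length so that they are at most 1. The {\em pose map} $\Phi:T_n\rightarrow SE(3)$ gives the position of $B_n$, and $X_g=\Phi^{-1}(g)$. We write $x(g)$ for the position of $P_n$ when $B_n$ has pose $g$, and put $d(g)=|x(g)-P_1|$.

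\begin{definition}\label{type}
Fix an integer $r$. A {\em piece} is a sequence of $r$ oriented lines with a point on each, consecutive points being at distance at most 1, taken up to rigid motion. It is {\em non-degenerate} if its lines have rank at least four, or are coplanar and have rank three.

Let $\mathcal F$ be a compact set of non-degenerate pieces. A chain has {\em type} $\mathcal F$ if, in every configuration, any $r$ consecutive hinges form a piece in $\mathcal F$.
\end{definition}

A {\em polygonal chain} has vertices $V_0,\dots,V_n$, fixed edge lengths and fixed angles, and its hinges are the lines $A_j=V_{j-1}V_j$. This is the panel-and-hinge model of a molecular backbone. We take $P_j=V_j$.

\begin{lemma}\label{polygonal}
For given $\ell,\alpha>0$, all polygonal chains with edge lengths in $[\ell,1]$ and angles in $[\alpha,\pi-\alpha]$ have a common type $\mathcal F$, with $r=4$.
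\end{lemma}

{\em Proof:}\ The pieces which occur form a compact set. Three consecutive hinges are independent, since the third misses the common point of the first two. This settles the case where $V_0,\dots,V_4$ are coplanar.

Otherwise, use homogeneous coordinates and suppose $\sum_{j=1}^4 c_j\,V_{j-1}\wedge V_j=0$. Let $\delta_0,\delta_4$ be the signed distances of $V_0,V_4$ from the plane $V_1V_2V_3$. Modulo the span of the lines of this plane, the relation reads $c_1\delta_0V_1-c_4\delta_4V_3=0$. Since $\delta_0$ and $\delta_4$ are not both zero, $c_1=0$ or $c_4=0$. The relation then involves only three consecutive hinges, so it is trivial. \hfill$\Box$

{\bf Remark:}\ For generic bodies, four consecutive hinges are independent in every configuration. Indeed, quadruples of lines depend on 16 parameters, and dependent quadruples on at most 13: three skew lines leave one parameter for a fourth line in their span, while the other triples have at most 11 parameters and leave at most two. Turning the two middle hinges therefore sweeps out a set of dimension at most 15.

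\subsection{The second variation}

A {\em load} is a non-zero linear form $\lambda(\omega,v)=m\cdot\omega+f\cdot v$. Its {\em force} is $f$, and its {\em moment} at a point $P$ is $M(P)=m+f\times P$. An {\em equilibrium} is a configuration together with a load which vanishes on all hinges. The configurations which admit such a load are the singular points of $\Phi$, compare \cite{BS1}.

If $A_1,\dots,A_n$ are the positions of the hinges at $\theta$, then
\begin{equation}\label{expansion}
\Phi(\theta+\xi)\Phi(\theta)^{-1}=e^{\xi_1A_1}\cdots e^{\xi_nA_n}
=\exp\Big(\sum_j\xi_jA_j+\frac12\sum_{i<j}\xi_i\xi_j[A_i,A_j]+O(|\xi|^3)\Big).
\end{equation}
For an equilibrium we put
$$Q(\xi)=-\sum_{i<j}\xi_i\xi_j\,\lambda([A_i,A_j]),\qquad K=\Big\{\xi:\ \sum_j\xi_jA_j=0\Big\}.$$
Suppose that a function $U$ on $SE(3)$ has differential $-\lambda$ at $\Phi(\theta)$. By (\ref{expansion}), $\theta$ is a critical point of $U\circ\Phi$, and {\em the Hessian of $U\circ\Phi$ coincides with $Q$ on $K$}.

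The {\em index} of a quadratic form is the supremum of the dimensions of its negative definite subspaces. We call an equilibrium {\em stable} if $Q\geq0$ on $K$. Two simple facts will be used repeatedly.

(a) Elements of $K$ supported in disjoint intervals of hinges are $Q$-orthogonal.

(b) For a stable equilibrium, $Q$ has index at most 6 on the space of all variations $\xi$, since $K$ has codimension at most 6. This bound passes to subchains and to limits.

We shall also meet infinite sequences of hinges, as limits of finite ones. Variations will always have finite support.

\subsection{Reduction along the axis of the load}

Suppose $|f|=1$. The points at which the moment is parallel to $f$ form a line, the {\em axis} of the load. We put the origin on it, so that $m=pf$ for some real $p$, and we call $f$ vertical. Let $z_j=f\cdot P_j$ be the height of $P_j$, and let $q_j$ and $h_j$ be the horizontal parts of $P_j$ and $b_j$. Define the horizontal vectors
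\begin{equation}\label{G}
G_j=f\times\Big(P_j\times b_j+\frac p2\,b_j\Big)=c_j-z_jh_j,\qquad c_j=(f\cdot b_j)\,q_j+\frac p2\,f\times b_j .
\end{equation}
The vector $G_j$ does not depend on the choice of $P_j$ on $A_j$. Since $|M(P_j)|^2=p^2+|q_j|^2$, we have $|c_j|\leq 2|M(P_j)|$.

For a variation $\xi$ put $w_j=\sum_{i\leq j}\xi_ih_i$. We call $\xi$ {\em closed} if $\sum_j\xi_jh_j=0$. The space $K$ has codimension at most 4 in the space of closed variations.

\begin{proposition}\label{reduction}
On closed variations, consider the form
\begin{equation}\label{E1}
E(\xi)=\sum_j\xi_j\,(w_{j-1}+w_j)\cdot G_j .
\end{equation}
Then $E=Q$ on $K$, and
\begin{equation}\label{E2}
E(\xi)=\sum_j(z_{j+1}-z_j)|w_j|^2+\sum_j\xi_j\,(w_{j-1}+w_j)\cdot c_j .
\end{equation}
Closed variations supported in disjoint intervals are $E$-orthogonal.
\end{proposition}

{\em Proof:}\ For $\xi\in K$, let $(\omega_j,v_j)=\sum_{i\leq j}\xi_iA_i$, with increments $\Delta\omega_j=\xi_jb_j$ and $\Delta v_j=\xi_jP_j\times b_j$. Then
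$$Q(\xi)=-\sum_j f\cdot\big(p\,\omega_{j-1}\times\Delta\omega_j+\omega_{j-1}\times\Delta v_j+v_{j-1}\times\Delta\omega_j\big).$$
Summation by parts gives $\sum v_{j-1}\times\Delta\omega_j=\sum\omega_j\times\Delta v_j$. Also $\omega_{j-1}\times\Delta\omega_j=\frac12(\omega_{j-1}+\omega_j)\times\Delta\omega_j$. Hence $Q(\xi)=\sum\xi_j(\omega_{j-1}+\omega_j)\cdot G_j$, which is (\ref{E1}) because $G_j$ is horizontal.

Next, $\xi_j(w_{j-1}+w_j)\cdot h_j=|w_j|^2-|w_{j-1}|^2$, so a second summation by parts gives (\ref{E2}). Orthogonality holds because $w$ vanishes before and after the interval which supports a closed variation. \hfill$\Box$

When $p=0$ and the $P_j$ lie on the axis, only the first sum in (\ref{E2}) remains. It is non-negative when the hinges meet the axis in their natural order, in agreement with the criterion for the maximum in \cite{BS2}.

\section{A linear lower bound for the index}

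In this section all chains have type $\mathcal F$, and the constants $L_1,B,L$ depend only on $\mathcal F$.

\subsection{Stable chains have bounded moments}

\begin{lemma}\label{moments}
There are $L_1$ and $B$ such that every stable equilibrium with at least $L_1$ hinges satisfies $|M(P_j)|\leq B|f|$ for all $j$. In particular, $f\neq0$.
\end{lemma}

{\em Proof:}\ Otherwise there are stable equilibria, of length tending to infinity, with a marked point at the origin, $|m|=1$ and $f\rightarrow0$. A subsequence converges to an equilibrium under a load with $f=0$, which is infinite in at least one direction. By (b), its form $Q$ has index at most 6. All its directions $b_j$ lie in the plane $m^\perp$, and
$$Q(\xi)=-\sum_{i<j}\xi_i\xi_j\,m\cdot(b_i\times b_j).$$

A piece made of parallel lines is degenerate. By compactness, every piece in $\mathcal F$ thus contains two directions whose cross product is bounded away from zero. Along a suitable sequence of disjoint pieces, these pairs converge to an independent pair $(b,b')$.

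Two late pairs give four hinges with directions close to $b,b',b,b'$. As the directions are coplanar, these hinges carry variations close to $(1,\pm1,-1,\mp1)$ with $\sum\xi_jb_j=0$. The values of $Q$ on them are close to $\mp2\,m\cdot(b\times b')$, and one of these is negative. We obtain infinitely many negative variations supported in disjoint intervals. They are orthogonal, since $\sum\xi_jb_j=0$ for each. This contradicts the bound on the index. \hfill$\Box$

\subsection{Tilting the chain}

Consider a variation for which $w_j$ equals a fixed unit vector $a$ along a long stretch. It tilts that stretch as a rigid body, and by (\ref{E2}) its cost is essentially the height gained along the stretch. The next lemma shows that local corrections can lower this cost.

\begin{lemma}\label{coupling}
Consider an infinite equilibrium with $|f|=1$, and let $H$ be the span of all the $h_j$. There is a closed variation $\eta$ such that $\sum_j\eta_jG_j$ is not orthogonal to $H$.
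\end{lemma}

{\em Proof:}\ Suppose not. Then every linear relation among the $h_j$ also holds among the projections of the $G_j$ to $H$. These projections are therefore $Th_j$, for a linear map $T:H\rightarrow H$. We show that all pieces are degenerate, which is a contradiction.

If $\dim H=0$, all hinges are parallel.

If $\dim H=2$, then by (\ref{G}) the horizontal part of $P_j\times b_j$ is a fixed linear function of $b_j$. So is its vertical part, since $\lambda(A_j)=0$. The hinges thus lie in the graph of a linear map $\omega\mapsto v$. This graph has dimension three and contains no non-zero translation, so it is not the span of the lines of a plane.

If $\dim H=1$, let $a$ be a unit vector in $H$, put $a'=a\times f$, and write $Ta=ta$. All hinges satisfy the three independent equations
$$a'\cdot\omega=0,\qquad f\cdot v=-p\,f\cdot\omega,\qquad a'\cdot v=t\,a\cdot\omega .$$
If the solution space were the span of the lines of a plane, the first equation would make $a'$ its normal. But the translation $(0,a')$ violates the third equation. \hfill$\Box$

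\subsection{Buckling}

\begin{proposition}\label{buckling}
There is an integer $L$ such that every stable equilibrium with $L$ hinges has $f\neq0$ and $f\cdot(P_L-P_1)\geq2|f|$.
\end{proposition}

{\em Proof:}\ Suppose there is a counterexample for every $L\geq L_1$. By Lemma \ref{moments} we may assume $|f|=1$, and then $|M(P_j)|\leq B$ and $z_L-z_1<2$.

{\em Step 1: a stationary limit which does not rise.}\ Let $\mathcal S$ be the set of equilibria indexed by all integers, taken up to rigid motion, in which all pieces lie in $\mathcal F$, $|f|=1$, $|M(P_j)|\leq B$ for all $j$, and $Q$ has index at most 6. With convergence on finite intervals, $\mathcal S$ is compact and metrizable. The shift of indices is a homeomorphism of $\mathcal S$, and $z_1-z_0$ is a continuous function on it.

Fix an integer $s$. In the counterexample of length $L$, discard about $\sqrt L$ hinges at each end, and divide the rest into stretches of $s$ steps. For large $L$, some stretch rises by at most 1, since otherwise $z_L-z_1\geq L/s-O(\sqrt L)$. Centering at this stretch and passing to a limit, we obtain a point of $\mathcal S$ with $z_s-z_0\leq1$.

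Now average the point masses at the first $s$ shifts of this point, and let $s\rightarrow\infty$. A weak limit is a shift-invariant probability measure for which $z_1-z_0$ has mean at most zero. By ergodic decomposition, there is an ergodic measure $\mu$ with the same property.

{\em Step 2: windows with uniform bounds.}\ Let $\mathcal S_N\subset\mathcal S$ be the Borel set defined by the following two conditions. Both refer to variations supported in $[-N,N]$, with entries bounded by $N$.

(i) Every unit vector of $H$ equals $\sum\xi_jh_j$ for such a variation $\xi$.

(ii) For some such closed variation $\eta$, the projection of $\sum\eta_jG_j$ to $H$ has length at least 1.

(Since $\eta$ is closed, this sum does not depend on the choice of origin on the axis.) By Lemma \ref{coupling}, the sets $\mathcal S_N$ cover $\mathcal S$. Fix $N$ with $\mu(\mathcal S_N)>0$.

Birkhoff's ergodic theorem provides an equilibrium in $\mathcal S$ with $\lim_{j\rightarrow+\infty}z_j/j\leq0$, whose forward shifts visit $\mathcal S_N$ with positive frequency. It has disjoint windows $J_0<J_1<\cdots$ of $2N+1$ hinges, each satisfying (i) and (ii), with $J_t$ located at an index $O(t)$. Let $\eta^l$ be the variation given by (ii) in $J_l$.

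{\em Step 3: a negative variation.}\ Fix an orthonormal basis of $H$, which has one or two elements, and let $t$ be large. For one basis vector $a$, the inequality $|a\cdot\sum_j\eta^l_jG_j|\geq\frac12$ holds for a set $I$ of at least $t/2$ indices $l\in\{1,\dots,t\}$. After changing signs, $a\cdot\sum_j\eta^l_jG_j\leq-\frac12$ for $l\in I$.

By (i), there is a closed variation $\xi$ supported in $J_0\cup J_{t+1}$, with entries bounded by $N$, such that $w_j=a$ between these two windows. In (\ref{E2}), the two windows contribute a bounded amount, and the stretch between them contributes its rise. Thus $E(\xi)\leq o(t)$. Also by (\ref{E2}), $E(\eta^l)\leq D$ for a constant $D>0$ depending only on $N$ and $B$. Taking $\epsilon=1/(2D)$, we obtain from (\ref{E1})
\begin{align*}
E\Big(\xi+\epsilon\sum_{l\in I}\eta^l\Big)
&=E(\xi)+\sum_{l\in I}\Big(2\epsilon\,a\cdot\sum_j\eta^l_jG_j+\epsilon^2E(\eta^l)\Big)\\
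&\leq o(t)-\frac{t}{8D}.
\end{align*}
This is negative for large $t$.

The construction can start from any window in place of $J_0$. We therefore find eleven closed variations with $E<0$, supported in disjoint intervals. By Proposition \ref{reduction}, they span a negative definite space for $E$. It meets $K$ in dimension at least seven, and there $E=Q$. This contradicts the definition of $\mathcal S$. \hfill$\Box$

Define the {\em rise} of an equilibrium with $n$ hinges as $\rho=f\cdot(P_n-P_1)/|f|$, with $\rho=0$ when $f=0$.

\begin{corollary}\label{index}
For every equilibrium with $n$ hinges, the index of $Q$ on $K$ is at least
$$\frac{n/L-L-\rho}{L+1}.$$
\end{corollary}

{\em Proof:}\ Divide the chain into $s=\lfloor n/L\rfloor$ consecutive blocks of $L$ hinges and a remainder. Let $u$ be the number of blocks which are not stable. By (a), the index is at least $u$. If $f=0$, then $u=s$, and the bound holds.

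Otherwise, a stable block rises by at least 2, and any other block by at least $-(L-1)$. There are at most $s+L-2$ further steps, each rising by at least $-1$. Hence
$$\rho\geq2(s-u)-(L-1)u-(s+L-2)\geq n/L-L-(L+1)u.\eqno\Box$$

\section{Morse theory on the homotopy fiber}

We use Morse theory in the following standard form, which allows degenerate critical points and a singular zero set.

\begin{lemma}\label{morse}
Let $W:Z\rightarrow[0,a)$ be a proper real-analytic function on a manifold $Z$. Suppose that the Hessian has index greater than $k$ at every critical point with positive value. Then the inclusion $W^{-1}(0)\subset Z$ is $k$-connected. If $Z$ is compact, it suffices that $W$ be a $C^2$ limit of smooth functions satisfying the index condition.
\end{lemma}

{\em Proof:}\ For small $\epsilon>0$, the gradient flow retracts $\{W\leq\epsilon\}$ onto $W^{-1}(0)$, by the {\L}ojasiewicz inequality \cite{L}. Let $\epsilon<a'<a$ be regular values, and approximate $W$ in $C^2$ by a Morse function. A close approximation changes the pair $(\{W\leq a'\},\{W\leq\epsilon\})$ only by an isotopy. By compactness, it can be chosen with all critical points between the two levels of index greater than $k$. So the larger set is obtained from the smaller by attaching cells of dimension greater than $k$ \cite{M}. Finally, every compact subset of $Z$ lies in some $\{W\leq a'\}$. \hfill$\Box$

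Let $Y$ be the homotopy fiber of $\Phi$ over $g$. It consists of the pairs $(\theta,\gamma)$, where $\gamma$ is a path in $SE(3)$ from $g$ to $\Phi(\theta)$. The pairs with constant $\gamma$ form a copy of $X_g$.

\begin{lemma}\label{fiber}
The space $Y$ is homotopy equivalent to $T_n\times\Omega S^3$. The projection $Y\rightarrow T_n$ identifies $\pi_1(Y)$ with the vectors of even coordinate sum in $\pi_1(T_n)=\mathbb Z^n$.
\end{lemma}

{\em Proof:}\ We may replace $\Phi$ by its rotational part, which is the product of the rotations by $\theta_j$ about fixed reference directions $b_j$. Moving all $b_j$ to a common direction deforms this map into the rotation by $\theta_1+\dots+\theta_n$ about one axis.

The double cover $S^3\rightarrow SO(3)$ pulls back to the cover $\tilde T\rightarrow T_n$ which corresponds to even coordinate sums. This cover is again an $n$-torus. The homotopy fiber is unchanged on passing to the lifted map $\tilde T\rightarrow S^3$. That map takes its values in a circle, so it is null-homotopic, and its homotopy fiber is $\tilde T\times\Omega S^3$. \hfill$\Box$

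The Long Chain Theorem follows from this lemma and the next statement, with $C=(L+1)^2$.

\begin{theorem}\label{main}
If $n\geq(L+1)^2(1+k+d(g))$, the inclusion $X_g\subset Y$ is $k$-connected.
\end{theorem}

{\em Proof:}\ Identify $SE(3)$ with $SO(3)\times R^3$, sending a pose $g'$ to its rotational part and the point $x(g')$. Use the product of a bi-invariant metric and the Euclidean metric.

Consider a map $(D^j,\partial D^j)\rightarrow(Y,X_g)$ with $0\leq j\leq k$. We must deform it into $X_g$, keeping the boundary fixed. We first pass to broken geodesics as in \cite[\S\S16--17]{M}. These deformations are continuous in the end-points, and do not move constant paths. A first subdivision makes all the energies smaller than some $a$. Choose $s$ with $\sqrt{a/s}$ below the injectivity radius. A second subdivision brings the disc into the manifold
$$Z=\{(\theta,g_1,\dots,g_{s-1}):\ W<a\},\qquad W=s\sum_{i=1}^s\mathrm{dist}(g_{i-1},g_i)^2,$$
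where $g_0=g$ and $g_s=\Phi(\theta)$. The function $W:Z\rightarrow[0,a)$ is proper and real-analytic, and its zero set is $X_g$.

At a critical point with $W>0$, the points $g_i$ are equally spaced along an unbroken, non-constant geodesic. Freeze $g_1,\dots,g_{s-1}$. Then $W$ is a constant plus $U\circ\Phi$, where $U=s\,\mathrm{dist}(g_{s-1},\cdot)^2$. So $\theta$ is in equilibrium under the non-zero load $\lambda=-dU$.

The projection of the geodesic to $R^3$ is the segment from $x(g)$ to $P_n$. Evaluating $\lambda$ on translations therefore gives $f=2(x(g)-P_n)$, and
$$f\cdot(P_n-P_1)=f\cdot(x(g)-P_1)-\tfrac12|f|^2\leq|f|\,d(g).$$
Thus the rise is at most $d(g)$. By Corollary \ref{index}, the Hessian of $W$ has index at least
$$\frac{n/L-L-d(g)}{L+1}>k .$$
Lemma \ref{morse} now provides the required deformation. \hfill$\Box$

A ring of $n$ bodies is a chain whose first and last bodies are two copies of one body, required to coincide. Its configuration space is thus a fiber $X_g$ with $d(g)\leq1$. The homology of $\Omega S^3$ is $\mathbb Z$ in each even degree and zero in each odd degree. Using Lemma \ref{polygonal}, we obtain:

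\begin{corollary}\label{rings}
For $\ell,\alpha>0$ there are $n_0$ and $c>0$ with the following property. Prescribe any $n\geq n_0$ edge lengths in $[\ell,1]$ and any $n$ angles in $[\alpha,\pi-\alpha]$. Let $X$ be the space of closed polygons in $R^3$ with these data, up to orientation-preserving rigid motion. Then:

(i) $X$ is non-empty and path-connected.

(ii) A closed motion of the polygon is determined up to homotopy by the number of full turns of each dihedral angle. The only restriction on these $n$ integers is that their sum be even.

(iii) For $2\leq j\leq cn$, we have $\pi_j(X)\cong\pi_{j+1}(S^3)$.

(iv) For $j\leq cn$, the group $H_j(X;\mathbb Z)$ is free abelian of rank
$$\binom nj+\binom n{j-2}+\binom n{j-4}+\cdots .$$
\end{corollary}

The same statements hold for rings of bodies of any fixed type $\mathcal F$.

\section{End-point fibers up to the maximum reach}

We return to the setting of \cite{BS2}, where only the position $x$ of an end-point $e\in B_n$ is prescribed. Here the function $|e-x|^2$ can be used directly on $T_n$. A critical point with $e\neq x$ is an equilibrium with $p=0$, whose axis is the line from $e$ to $x$.

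If $|e-P_n|\leq1$, the rise of such an equilibrium is at most $1+|x-P_1|$. By Corollary \ref{index} and Lemma \ref{morse}, the inclusion $\{e=x\}\subset T_n$ is then $k$-connected for every chain of type $\mathcal F$ with $n\geq C(1+k+|x-P_1|)$.

For polygonal chains, the ``red line'' argument of \cite{BS2} gives much more.

\begin{theorem}\label{endpoint}
Consider a polygonal chain with edge lengths at most 1 and angles in $[\alpha,\pi-\alpha]$. Let $R$ be the maximum of $|V_n-V_0|$. If
$$R-|x-V_0|\geq\frac{85(k+4)}{\alpha},$$
then the inclusion $\{V_n=x\}\subset T_n$ is $k$-connected.
\end{theorem}

{\em Proof:}\ A subchain $V_i,\dots,V_j$ with $j\geq i+2$ has finitely many planar shapes. In each, the signed distance from $V_j$ to the line $V_iV_{i+1}$ is a non-zero linear form in the edge lengths. By the last clause of Lemma \ref{morse}, we may shorten the edges slightly and assume that none of these distances vanishes. Since $85>27\pi$, we still have
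\begin{equation}\label{slack}
R-|x-V_0|>27\pi(k+4)/\alpha .
\end{equation}

Take a critical point of $|V_n-x|^2$ with $V_n\neq x$. Each edge is coplanar with the axis. So a vertex off the axis has both its edges in the plane which it spans with the axis.

No edge except possibly the last lies on the axis. Otherwise, the subchain from that edge to the next vertex on the axis would be planar, and one of the distances above would vanish. Hence, for $j<n$, the hinge $A_j$ is either parallel to the axis and distinct from it, or crosses it at a single point $a_j$.

Call edge $j$, with $2\leq j\leq n-2$, a {\em reversal} in either of the following cases.

(1) Both $A_j$ and $A_{j+1}$ cross the axis, and $a_{j+1}$ is below $a_j$.

(2) $A_j$ is parallel to the axis.

Each reversal gives a closed variation with $E<0$, supported in $\{j-1,j,j+1\}$. In case (1), $V_j$ is off the axis, so $h_j$ and $h_{j+1}$ are parallel and non-zero. The non-zero closed variations on these two hinges have $E<0$, by (\ref{E2}) with $a_j,a_{j+1}$ as marked points. In case (2), we have $h_j=0$, while $h_{j-1}$, $h_{j+1}$ and $G_j$ are parallel and non-zero. Take a closed variation with $w_{j-1}=w_j=h_{j-1}$. The entry $\xi_j$ is free, and by (\ref{E1}) $E$ is a non-constant affine function of it.

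Count edges $1$, $n-1$ and $n$ as reversals too, and let $N$ be the total number. The other edges form fewer than $N$ runs of consecutive edges. Along each run, the points $a_j$ never descend.

Consider a string of consecutive edges in a run which, as segments, miss the axis. They lie in one open half-plane bounded by the axis. Since the $a_j$ do not descend, the inclination of the hinge in this half-plane, measured in $(-\pi/2,\pi/2)$, decreases by at least $\alpha$ at each step. So the string has fewer than $\pi/\alpha+1$ edges.

In each run which meets the axis, color red the part of the polygon between its first and last points on the axis, say $a_i$ and $a_j$. Regard $a_i,\dots,a_j$ as attached to their hinges. Consecutive ones belong to a common body. So, in any configuration, the distance between the ends of this red part is at most $\sum_l|a_{l+1}-a_l|$, which is their difference in height at the critical configuration.

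Since $\alpha\leq\pi/2$, the total length of the uncolored part is
$$D\leq N+2N(\pi/\alpha+2)\leq\frac{9\pi N}{2\alpha}.$$
The height of $V_n$ above $V_0$ is at most $|x-V_0|$, because $x$ lies above $V_n$. The red differences in height thus add up to at most $|x-V_0|+D$. Consequently $R\leq|x-V_0|+2D$, and (\ref{slack}) gives $N>3(k+4)$.

Keep every third reversal of type (1) or (2). This gives more than $k+3$ negative closed variations, supported in disjoint intervals. As $f\cdot v$ vanishes on every hinge, $K$ has codimension at most 3 among closed variations. So the Hessian has index greater than $k$, and Lemma \ref{morse} applies. \hfill$\Box$

In particular, whatever the number of hinges, every point within distance $R-425/\alpha$ of $V_0$ is reached, and its fiber is connected.

{\bf Remark:}\ The linear dependence on $k$ cannot be improved. Take unit edges and a constant exterior angle $\tau$. The planar zigzag shows that $R\geq n\cos(\tau/2)$, while $s$ consecutive edges never span more than $s\cos(\tau/2)+1$. If the inclusion is $k$-connected, with $k\leq n-2$, it is injective on $H^k$. The fiber then projects onto the torus of any $k$ angles. So it contains a configuration in which $k$ consecutive edges are inscribed in a circle of diameter $1/\sin(\tau/2)$. This forces
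$$R-|x-V_0|\geq k\cos(\tau/2)-2-1/\sin(\tau/2).$$

\section{Two limits of the theorem}

{\bf Targets near the maximum reach.}\ The multiple maxima found in \cite{BS2} produce fibers with many components. Let $n=2\mu+2$, with $\mu\geq1$. Place $V_0,V_2,\dots,V_n$ in order on a line. Place the odd vertices off that line, so that consecutive triangles $V_{2j}V_{2j+1}V_{2j+2}$ lie in different planes. Let $x$ be this position of $V_n$.

The distances $|V_{2j+2}-V_{2j}|$ are fixed, so all configurations with $V_n=x$ have the same even vertices. The vertex $V_1$ is fixed. Once $V_{2j-1}$ is known, the angle at $V_{2j}$ leaves exactly two positions for $V_{2j+1}$. Thus exactly $2^\mu$ polygons reach $x$.

At each of them, the two components of $V_n$ normal to the line define a submersion, as one sees by turning $A_1$ and $A_3$. The nearby polygons with $V_n$ on the line form a manifold of dimension $2\mu-1$, on which $|V_n-V_0|$ has a strict maximum. Choose disjoint neighborhoods of the $2^\mu$ polygons. By the intermediate value theorem, each of them reaches all points near $x'$, for any $x'\neq x$ on the segment $V_0x$ close enough to $x$. The fibers over points near $x$ are contained in the union of these neighborhoods.

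Hence an open set of targets has fibers with at least $2^\mu$ components. Now append three successively perpendicular hinges through $V_n$, which realize every rotation about that point. The pose fibers of the longer chain map onto the end-point fibers of the shorter one. So an open set of poses has at least $2^\mu$ components, and by Sard's theorem it contains regular values. The bound of 16 in \cite{Bu} therefore fails, and some restriction on $d(g)$ is necessary.

{\bf Nearly degenerate chains.}\ Bounds on the individual bodies do not suffice either. Let the hinges cross the vertical coordinate axis, parallel to the first coordinate axis for odd $j$ and to the second for even $j$. Let the odd heights $z_j$ increase within $[0,\frac14]$, and the even heights within $[\frac34,1]$. Consecutive hinges are then perpendicular, at a distance between $\frac12$ and $1$.

This is an equilibrium under a vertical force with $p=0$. Formula (\ref{E2}) splits according to the two horizontal coordinates, and becomes
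$$E(\xi)=\sum_{j=1}^{n-2}(z_{j+2}-z_j)(\xi_j+\xi_{j-2}+\xi_{j-4}+\cdots)^2 .$$
This is positive definite on closed variations. By (\ref{expansion}), a sequence of other points of the same pose fiber converging to this configuration would have a limiting direction $\xi\in K$ with $Q(\xi)=0$. So the configuration is an isolated point of a fiber $X_g$ with $d(g)\leq1$, however large $n$ is. As $n$ grows, pieces of these chains approach a pair of lines repeated alternately. Such a piece has rank two, and is excluded by Definition \ref{type}.

\begin{thebibliography}{MTCW}

\bibitem[AS]{AS} A. Agrachev and Yu. Sachkov, {\em Control Theory from the Geometric Viewpoint}, Springer, 2004.

\bibitem[BL]{BL} F. Boarotto and A. Lerario, Homotopy properties of horizontal path spaces and a theorem of Serre in subriemannian geometry, {\em Comm. Anal. Geom.} 25 (2017).

\bibitem[BS1]{BS1} C. Borcea and I. Streinu, Singularities of hinge structures, arXiv:0812.1373.

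\bibitem[BS2]{BS2} C. Borcea and I. Streinu, Extremal configurations of hinge structures, arXiv:0812.1375.

\bibitem[BS3]{BS3} C. Borcea and I. Streinu, Extremal reaches in polynomial time, {\em Proc. Symp. Computational Geometry} (2011), 472--480.

\bibitem[BS4]{BS4} C. Borcea and I. Streinu, Exact workspace boundary by extremal reaches, {\em Proc. Symp. Computational Geometry} (2011).

\bibitem[Bo]{Bo} R. Bott, On a theorem of Lefschetz, {\em Michigan Math. J.} 6 (1959).

\bibitem[Bu]{Bu} J. Burdick, On the inverse kinematics of redundant manipulators: characterization of the self-motion manifolds, {\em Proc. IEEE Int. Conf. Robotics and Automation} (1989).

\bibitem[FS]{FS} M. Farber and D. Sch\"utz, Homology of planar polygon spaces, {\em Geom. Dedicata} 125 (2007).

\bibitem[Gh]{Gh} M. Ghomi, h-Principles for curves and knots of constant curvature, {\em Geom. Dedicata} 127 (2007).

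\bibitem[GK]{GK} S. Goto and K. Komatsu, The configuration space of a model for ringed hydrocarbon molecules, {\em Hiroshima Math. J.} 42 (2012).

\bibitem[GS]{GS} N. G\=o and H. Scheraga, Ring closure and local conformational deformations of chain molecules, {\em Macromolecules} 3 (1970).

\bibitem[KM]{KM} M. Kapovich and J. Millson, On the moduli space of polygons in the Euclidean plane, {\em J. Differential Geom.} 42 (1995).

\bibitem[L]{L} S. {\L}ojasiewicz, Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels, in {\em Les \'equations aux d\'eriv\'ees partielles}, CNRS, Paris, 1963.

\bibitem[M]{M} J. Milnor, {\em Morse Theory}, Princeton University Press, 1963.

\bibitem[MT]{MT} R. J. Milgram and J. Trinkle, The geometry of configuration spaces for closed chains in two and three dimensions, {\em Homology Homotopy Appl.} 6 (2004), 237--267.

\bibitem[MTCW]{MTCW} S. Martin, A. Thompson, E. Coutsias and J.-P. Watson, Topology of cyclo-octane energy landscape, {\em J. Chem. Phys.} 132 (2010).

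\bibitem[O]{O} J. O'Hara, The configuration space of equilateral and equiangular hexagons, {\em Osaka J. Math.} 50 (2013).

\end{thebibliography}

\end{document}
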